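# The Dirac quantisation conditions for fluxes on oriented manifolds of any dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

On an oriented four-manifold, the flux that a charged spinor sees through a two-cycle differs from an integer by half the self-intersection number of the cycle. All quantisation conditions of this kind are determined here. For a $p$-form field strength in $n$ dimensions, with $2\le p\le n-2$, we find every shift by a characteristic class that can be realised on all closed oriented space-times. Each is a sum of Pontryagin polynomials evaluated on the $2^s$-fold self-intersections of the cycle, and the same formula gives the sign in the quantum Stokes' theorem. Whether a proposed shift is consistent can be decided entirely mod 2. Every consistent shift remains so on non-compact space-times and on those with boundary, and this last statement extends to spin and spin$_C$ manifolds. As an application we find the exact range of dimensions in which each Stiefel-Whitney class is a consistent shift. The middle class $w_{2k}$ on $4k$-manifolds, proposed by Alvarez and Olive, is consistent only for $k=1$ and $2$.

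## 1. Introduction

The aim of this paper is to find all the half-integer shifts of the Dirac quantisation condition that can be imposed on a $p$-form field strength without excluding any oriented space-time of dimension $n$. Space-time is taken to be smooth, but it need not be compact or simply connected, and it may have a boundary.

Fluxes will be measured in units of $2\pi\hbar$ divided by the relevant charge. A scalar wave function then requires them to be integers [Dirac 1931]. Alvarez and Olive [2000] showed that, on a closed oriented four-manifold, a spinor wave function requires
$$
\int_\Sigma F+\tfrac12 I(\Sigma,\Sigma)\in\mathbf Z ,
\tag{1.1}
$$
where $I(\Sigma,\Sigma)$ is the self-intersection number of the two-cycle $\Sigma$. They refined this to a "quantum Stokes' theorem" for chains with even boundary. They asked for extensions to non-compact manifolds and to higher dimensions, and suggested that in dimension $4k$ the shift should be the Stiefel-Whitney class $w_{2k}$.

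To pose the general problem, let $w$ be any polynomial of degree $p$ in the Stiefel-Whitney classes of space-time. The associated quantisation condition on a closed $p$-form $F$ is
$$
\int_\Sigma F+\tfrac12 w(\Sigma)\in\mathbf Z\qquad\text{whenever }\partial\Sigma=0,
\tag{1.2}
$$
and the associated quantum Stokes' theorem is
$$
e^{2\pi i\int_\Sigma F}=(-1)^{w(\Sigma)}\,W(\alpha)\qquad\text{whenever }\partial\Sigma=2\alpha .
\tag{1.3}
$$
Here $W$ is a homomorphism from $(p-1)$-cycles to $U(1)$, playing the part of the Wilson operator of twice the charge. On a given manifold these equations may have no solution at all. We call $w$ *consistent in dimension $n$* if (1.2) has a solution on every closed oriented $n$-manifold.

Write $q=n-p$, and let $\Sigma^a$ denote the $a$-fold self-intersection of $\Sigma$, a homology class of dimension $n-aq$. Our main result is that, for $2\le p\le n-2$, **the following four statements are equivalent.**

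**(a)** $w$ is consistent in dimension $n$.

**(b)** Equations (1.2) and (1.3) have a solution on every oriented $n$-manifold, compact or not, with or without boundary.

**(c)** The mod 2 class $Sq^1w$ vanishes on every closed oriented $n$-manifold.

**(d)** There are a mod 2 characteristic class $z$ of degree $p-1$, and polynomials $Q_s$ of degree $n-2^sq$ in the mod 2 Pontryagin classes, such that on every oriented $n$-manifold
$$
w(\Sigma)=z(\alpha)+Q_0(\Sigma)+Q_1(\Sigma^2)+Q_2(\Sigma^4)+Q_3(\Sigma^8)+\cdots\pmod 2
\tag{1.4}
$$
whenever $\partial\Sigma=2\alpha$. If $q$ is odd, only $z$ and $Q_0$ are present.

**Moreover the $Q_s$ are determined by $w$, and every choice of them occurs.** The complete list of consistent quantisation conditions is therefore
$$
\int_\Sigma F+\tfrac12\sum_{s\ge0}Q_s(\Sigma^{2^s})\in\mathbf Z .
\tag{1.5}
$$
Condition (1.1) is the case $n=4$, $p=2$, $Q_1=1$.

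We also prove that (a) implies (b) when space-time is required to carry a spin, spin$_C$ or other such structure. Finally we apply the classification to the class $w_p$ itself. It is always consistent if $p$ is odd. If $p$ is even it is consistent exactly when
$$
n\le\begin{cases}p+2,& p\equiv2\pmod4,\\ 8,& p=4,\\ p+3,& p\equiv0\pmod 4,\ p\ge8.\end{cases}
\tag{1.6}
$$
In particular $w_{2k}$ is consistent in dimension $4k$ only for $k=1,2$.

Several individual shifts are well known. For closed manifolds, the cases in which (1.6) asserts consistency are classical [Hirzebruch and Hopf 1958, Massey 1960 and 1962]. The shift by the middle Wu class, which is (1.5) with $n=2p$ and $Q_1=1$, is central to the theory of self-dual fields [Witten 1997, Hopkins and Singer 2005, Monnier 2013; for recent work see Han, Huang and Zhang 2026]. Particular classes on closed spin and spin$_C$ manifolds have been tested against torsion classes by Diaconescu, Moore and Witten [2000] and Yang [2025]. Teichner and Vogt [1994] dealt with $w_2$ on non-compact four-manifolds, and section 5 extends their idea.

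The mod 2 relations among characteristic classes were determined by Brown and Peterson [1964, 1965]. We use their device of studying manifolds mapped to an Eilenberg-MacLane space, together with a theorem of Browder that Davis and Wilson [2020] applied in a related setting. What is new, as far as we know, is the classification (d), its equivalence with (a) and (c), and the general passage to non-compact manifolds.

## 2. Oriented manifolds and their characteristic classes

Manifolds are Hausdorff and second countable, and chains are smooth, finite and integral. A manifold with boundary is homotopy equivalent to its interior, so boundaries need no separate treatment. The facts about characteristic classes used below can be found in [Milnor and Stasheff 1974].

With coefficients $\mathbf Z$ or $Z_2$, Poincaré duality on an oriented $n$-manifold $M$ reads
$$
H_p(M)\cong H^q_c(M),
\tag{2.1}
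$$
where the subscript denotes compact support. If $t$ is dual to $\Sigma$, then $\Sigma^a$ is by definition dual to $t^a$, so that
$$
x(\Sigma^a)=\int_M x\,t^a .
\tag{2.2}
$$
If $\partial\Sigma=2\alpha$ then $\Sigma$ is a cycle mod 2, and the definition of the Bockstein operator $Sq^1$ gives $(Sq^1z)(\Sigma)=z(\alpha)$.

A compactly supported class $t$ comes from $H^q(N,\partial N)$ for some compact $n$-dimensional submanifold $N$. Now $N$ also lies in the closed manifold $\partial(N\times[0,1])$, and $t$ extends there by zero. For characteristic classes $x$ and $a\ge1$ this does not alter the numbers (2.2). Hence a relation among these numbers that holds on all closed manifolds holds on all manifolds. We call this *doubling*.

On a closed manifold the total Wu class $v$ satisfies $\int Sq\,x=\int v\,x$, and $Sq\,v$ is the total Stiefel-Whitney class. The component $v_i$ vanishes if $2i>n$ and, since $M$ is oriented, if $i$ is odd. Because $Sq$ is multiplicative,
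$$
\int_M x\,Sq\,t=\int_M (v\,Sq^{-1}x)\,t,\qquad\text{and in particular}\qquad \int_M x\,Sq^1t=\int_M (Sq^1x)\,t .
\tag{2.3}
$$

The ring $H^*(BSO;\mathbf Z)$ is the sum of the polynomial ring on the Pontryagin classes $\mathsf p_i$ and an ideal of elements of order two. So the mod 2 reduction of any integral characteristic class has the form
$$
Q+Sq^1z,
\tag{2.4}
$$
with $Q$ a Pontryagin polynomial. Also $\mathsf p_i\equiv w_{2i}^2$ and $w_{2i+1}=Sq^1w_{2i}$, so the square of any mod 2 characteristic class is the reduction of an integral one.

The same description shows that every characteristic class with values in $\mathbf R/\mathbf Z$ is the sum of a real class and a class $\frac12w$. A real class can be absorbed into $F$. Nothing is lost, therefore, by considering only half-integer shifts.

## 3. Fluxes and the quantum Stokes' theorem

We first recall what it takes to solve (1.2) and (1.3) on a single manifold $M$. The following are equivalent:

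(i) Equation (1.2) has a solution $F$.

(ii) The homomorphism $w:H_p(M;\mathbf Z)\to Z_2$ lifts to $\mathbf Z$.

(iii) The class $w$ is the reduction of an integral class $c$.

(iv) Equation (1.3) has a solution $(F,W)$.

Given (i), the map $\Sigma\mapsto2\int_\Sigma F$ is a lift as in (ii).

Given (ii), the universal coefficient theorem provides an integral class that induces the lift. Its reduction differs from $w$ by an element of $\mathrm{Ext}(H_{p-1},Z_2)$, and $\mathrm{Ext}(H_{p-1},\mathbf Z)$ maps onto this group. This proves (iii). The step is valid for any space, and shows in particular that a mod 2 class which vanishes on integral homology has an integral lift.

Given (iii), de Rham's theorem provides a closed form $F$ and a real cochain $h$ with $2F-c=\delta h$. Evaluation on a chain with $\partial\Sigma=2\alpha$ gives
$$
\int_\Sigma F=\tfrac12c(\Sigma)+h(\alpha).
\tag{3.1}
$$
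Exponentiation yields (1.3) with $W(\alpha)=e^{2\pi i h(\alpha)}$, which is a differential character in the sense of Cheeger and Simons [1985]. Finally (1.3) with $\alpha=0$ is (1.2).

If $M$ is closed, $H_p(M;\mathbf Z)$ is finitely generated, and (ii) says simply that $w$ vanishes on torsion cycles.

Since $Sq^1$ kills reductions of integral classes, (a) implies (c). Clearly (b) implies (a). We shall prove that (c) implies (d) in section 4, and that (d) implies (b) in section 5. On an individual manifold the vanishing of $Sq^1w$ is weaker than (iii), because the integral Bockstein of $w$ may be non-zero and divisible by two. So it is essential that (c) refers to all $n$-manifolds at once.

## 4. Steenrod squares and the identification of $w(\Sigma)$

A monomial $Sq^I=Sq^{i_1}\cdots Sq^{i_l}$ is called admissible if $i_j\ge2i_{j+1}$ for each $j$. Such monomials form a basis of the Steenrod algebra. The excess of $I$ is $e(I)=i_1-i_2-\dots-i_l$. On a class $t$ of degree $q$, the operation $Sq^I$ vanishes if $e(I)>q$. If $e(I)\le q$, then
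$$
Sq^It=(Sq^Jt)^{2^r},\qquad e(J)<q,
\tag{4.1}
$$
where $J$, possibly empty, is obtained from $I$ by deleting its first $r\ge0$ entries.

Let $X=K(Z_2,q-1)$, with fundamental class $u$. We use three published results.

*Serre [1953].* The classes $Sq^Iu$, with $I$ admissible and $e(I)\le q-1$, are linearly independent. They are primitive.

*Browder [1961, Theorem 5.5]; see also [Davis and Wilson 2020, section 3].* Let $x\in H^*(X;Z_2)$ be primitive and of even degree, with $Sq^1x\neq0$. Then $x^{2^r}$ survives to the page $E_{r+1}$ of the Bockstein spectral sequence, and $d_{r+1}(x^{2^r})\neq0$. Here $d_1=Sq^1$, and all the differentials vanish on reductions of integral classes.

*Wall [1960]; Browder, Liulevicius and Peterson [1966].* Localised at 2, the oriented bordism spectrum $MSO$ is a wedge of suspended Eilenberg-MacLane spectra for the groups $\mathbf Z_{(2)}$ and $Z_2$.

The first step concerns Steenrod operations alone. Let $G$ be $Z_2$ or $\mathbf Z_{(2)}$, and let $\theta$ be a homogeneous operation such that $\theta Sq^1u$ vanishes on $H_*(X;G)$. We claim that there are an operation $a$, a number $\epsilon\in\{0,1\}$ and an integer $s\ge0$ such that, for every mod 2 class $t$ of degree $q$ on every space,
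$$
\begin{aligned}
\theta t&=a\,Sq^1t &&\text{if }G=Z_2,\\
\theta t&\equiv a\,Sq^1t+\epsilon\,t^{2^s}\quad\text{modulo the image of }Sq^1&&\text{if }G=\mathbf Z_{(2)}.
\end{aligned}
\tag{4.2}
$$
Furthermore we may take $\epsilon=0$ if $q$ is odd and $s\geq1$.

To see this, expand $\theta$ in admissible monomials. Those ending in $Sq^1$ make up $a\,Sq^1$, and those of excess greater than $q$ act as zero. For each remaining $I$, the sequence $(I,1)$ is admissible and has excess at most $q-1$. By Serre's theorem the corresponding classes $Sq^ISq^1u$ are independent. If $G=Z_2$ their sum is zero by hypothesis, so no monomials remain and (4.2) holds.

Now let $G=\mathbf Z_{(2)}$, and write each remaining monomial in the form (4.1). Every positive power of a class $Sq^1b$ lies in the image of $Sq^1$, since
$$
(Sq^1b)^k=Sq^1\big(b\,(Sq^1b)^{k-1}\big).
$$
Thus $Sq^It$ lies in this image in two cases. One is when $J$ begins with an odd entry, because $Sq^{2j+1}=Sq^1Sq^{2j}$. The other is when $r\ge1$ and $x=Sq^Jt$ has odd degree $d$, because $x^2=Sq^1Sq^{d-1}x$. Set these monomials aside. Among the rest at most one has $J$ empty, as $\theta$ is homogeneous, and it supplies the term $\epsilon\,t^{2^s}$.

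It remains to show that nothing else is left. Put $t=Sq^1u$. All the terms treated so far then lie in the image of $Sq^1$, and so vanish on integral homology. Hence the sum of the leftover terms does so too. This sum has the form
$$
\sum_{r\ge0}x_r^{2^r},
\tag{4.3}
$$
where $x_r$ is a sum of distinct classes $Sq^JSq^1u$, with $J$ beginning with an even entry and $e(J)<q$. For $r\ge1$ the degree of $x_r$ is even.

Applying $Sq^1$ to such a class raises the first entry of $J$ by one. The resulting sequences $(j_1+1,j_2,\dots,1)$ are distinct and admissible, with excess $e(J)\le q-1$. So $Sq^1x_r\ne0$ whenever $x_r$ has any terms. Let $r$ be the least index for which it has. Then $d_{r+1}$ is non-zero on (4.3), directly if $r=0$ and by Browder's theorem if $r\ge1$, since the higher powers survive beyond this page. But (4.3) vanishes on integral homology, so by section 3 it has an integral lift. This contradiction proves (4.2).

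The second step transfers (4.2) to manifolds. Tangential and normal characteristic classes are interchanged by a self-equivalence of $BSO$, so we may identify a characteristic class $x$ with a class $xU$ in $H^*(MSO;Z_2)$, where $U$ is the Thom class. For a space $Y$ and a class $t\in H^*(Y;Z_2)$, let $\langle xU\otimes t\rangle$ denote the function
$$
[M,f]\longmapsto\int_M x\,f^*t
$$
on the bordism group $\Omega_n(Y)=\pi_n(MSO\wedge Y_+)$. It is the evaluation of $xU\otimes t$ on a spherical homology class. Steenrod operations of positive degree vanish on spherical classes. Hence, with $\chi$ the antipode of the Steenrod algebra,
$$
\langle\chi(\theta)\xi\otimes t\rangle=\langle\xi\otimes\theta t\rangle\qquad\text{for all }\xi\in H^*(MSO;Z_2).
\tag{4.4}
$$

Let $g$ run over the mod 2 fundamental classes of the wedge summands of $MSO$, and let $G_g$ be the corresponding groups. Localised at 2,
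$$
\Omega_n(Y)=\bigoplus_g H_{n-\deg g}(Y;G_g).
$$
The function $\langle g\otimes t\rangle$ is evaluation of $t$ on the summand labelled by $g$, and is zero on the others. The classes $g$ generate $H^*(MSO;Z_2)$ over the Steenrod algebra, so we can write $wU=\sum_g\chi(\theta_g)g$. By (4.4),
$$
\langle wU\otimes t\rangle=\sum_g\langle g\otimes\theta_gt\rangle .
\tag{4.5}
$$

Now assume (c). By (2.3), the left side of (4.5) vanishes for $Y=X$ and $t=Sq^1u$. Taking the summands one at a time, we see that each $\theta_gSq^1u$ vanishes on $H_*(X;G_g)$. So each $\theta_g$ obeys (4.2), with some $a_g$, $\epsilon_g$ and $s_g$.

Insert this in (4.5), taking for $Y$ any closed oriented $n$-manifold $M$ and for $t$ any class in $H^q(M;Z_2)$. The terms in the image of $Sq^1$ occur only when $G_g=\mathbf Z_{(2)}$, and they vanish on $H_*(M;\mathbf Z_{(2)})$. By (4.4) the terms $a_gSq^1t$ combine into $\int zSq^1t$, where $zU=\sum_g\chi(a_g)g$. Writing $g=c_gU$, we obtain
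$$
\int_M w\,t=\int_M z\,Sq^1t+\sum_{G_g=\mathbf Z_{(2)}}\epsilon_g\int_M c_g\,t^{2^{s_g}}.
$$

Each $c_g$ in this sum is the reduction of an integral class, so it has the form (2.4). By (2.3), the part of $c_g$ in the image of $Sq^1$ contributes nothing if $s_g\ge1$, and can be absorbed into $z$ if $s_g=0$. Collecting terms,
$$
\int_M w\,t=\int_M (Sq^1z)\,t+\sum_{s\ge0}\int_M Q_s\,t^{2^s}.
\tag{4.6}
$$
By doubling this holds on every oriented $n$-manifold, for $t$ of compact support. In view of (2.2) it is (1.4). Thus (c) implies (d).

## 5. Non-compact space-times

On a non-compact manifold it is not enough that $w$ should vanish on torsion cycles. For example, the group $\mathbf Z[\frac13]$ has a non-zero homomorphism to $Z_2$. This lifts to $\mathbf Z$ on every finitely generated subgroup, but not on the whole group. So a quantisation condition might be soluble in every compact region and have no global solution.

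A formula in terms of self-intersections rules this out. Let $M$ be any oriented $n$-manifold. Suppose that there are classes $P_a\in H^{n-aq}(M;\mathbf Z)$, for $1\le a\le n/q$, such that for integral $p$-cycles $\Sigma$
$$
P_a(\Sigma^a)=0\ \text{ for all }a\qquad\Longrightarrow\qquad w(\Sigma)=0 .
\tag{5.1}
$$
We shall show that $w$ then has an integral lift. Teichner and Vogt [1994] argued in this way with the intersection form of a four-manifold. We replace that form by a family of multilinear ones.

The group $A=H^q_c(M;\mathbf Z)\cong H_p(M;\mathbf Z)$ is countable. For each $a$, and each choice of $y_2,\dots,y_a\in A$, there is a homomorphism
$$
A\to\mathbf Z,\qquad y\longmapsto\int_M P_a\,y\,y_2\cdots y_a .
\tag{5.2}
$$
Let $R$ be the intersection of all their kernels. Then $A/R$ is a countable subgroup of a countable product of copies of $\mathbf Z$. Every such subgroup is free [Specker 1950].

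If $y\in R$, the choice $y_2=\dots=y_a=y$ shows that every $\int P_ay^a$ vanishes. By (5.1), $w$ vanishes on $R$. So $w$ defines a homomorphism from the free group $A/R$ to $Z_2$, and this lifts to $\mathbf Z$. That is condition (ii) of section 3, from which (i), (iii) and (iv) follow.

Now assume (d). For an integral cycle $\alpha=0$, so (1.4) gives (5.1), with $P_{2^s}$ an integral Pontryagin polynomial reducing to $Q_s$ and the other $P_a$ zero. Thus (d) implies (b), and the equivalence of the four statements is proved.

## 6. Spin and other structures on space-time

Section 4 used the special structure of oriented bordism. The passage to non-compact manifolds can be made without it.

Let $B$ be a space with finitely generated homology in each degree, equipped with a map to $BSO$. A $B$-manifold is a manifold whose stable tangent bundle is lifted to $B$. Examples are spin and spin$_C$ manifolds, with or without a bundle for a compact gauge group. Let $w\in H^p(B;Z_2)$ and $q=n-p\ge2$, and suppose that (1.2) is soluble on every closed $B$-manifold of dimension $n$.

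Put $K=K(\mathbf Z,q)$ and consider the homomorphism
$$
\varphi:\Omega^B_n(K)\to Z_2,\qquad[M,y]\longmapsto\int_M w\,y .
$$
By section 3 it vanishes whenever $y$ is a torsion class. We first show that it vanishes on every torsion element of the bordism group.

Let $L=K(\mathbf Q/\mathbf Z,q-1)$ be the fibre of the map $K\to K(\mathbf Q,q)$. The base is simply connected and has no reduced homology modulo any prime. By the Serre spectral sequence, $L\to K$ is a homology isomorphism modulo every prime. Hence the groups $H_*(K,L;\mathbf Z)$ are rational vector spaces. By the Atiyah-Hirzebruch spectral sequence, so is $\Omega^B_n(K,L)$.

A torsion element of $\Omega_n^B(K)$ must therefore map to zero in this relative group, and so it comes from $\Omega^B_n(L)$. It is then represented by a pair $(M,y)$ in which $y$ vanishes rationally. As $M$ is closed, $y$ is torsion, and $\varphi(M,y)=0$.

The group $\Omega^B_n(K)$ is finitely generated, so $\varphi$ lifts to an integer-valued homomorphism $\Phi$. Since $\varphi(M,0)=0$, we may replace $\Phi(M,y)$ by $\Phi(M,y)-\Phi(M,0)$. Now $\Omega^B_n(K)\otimes\mathbf Q=H_n(B\times K;\mathbf Q)$, and the rational cohomology of $K$ is spanned by the powers of its fundamental class. So there are classes $P_a\in H^{n-aq}(B;\mathbf Q)$ such that, for all integral $p$-cycles,
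$$
\sum_{a\ge1}P_a(\Sigma^a)\ \text{ is an integer congruent to }w(\Sigma)\text{ mod }2 .
\tag{6.1}
$$

Doubling respects $B$-structures, since $N\times[0,1]$ inherits one from $N$. So (6.1) holds on non-compact $B$-manifolds too. After clearing denominators it gives (5.1). Conversely, any formula of the type (6.1) makes $w$ vanish on torsion cycles.

We conclude that **a shift is consistent on all closed $B$-manifolds of dimension $n$ if and only if it has the form (6.1), and that (1.2) and (1.3) are then soluble on all $B$-manifolds of that dimension, compact or not.**

For example, Yang [2025] proved that $Sq^2v_{4k}$ has an integral lift on closed spin$_C$ manifolds of dimension at most $8k+1$. It now follows that the word "closed" can be omitted. Taking $k=1$, the class $w_6=Sq^2v_4$ lifts on every spin nine-manifold.

## 7. Classification of the quantisation conditions

We return to oriented manifolds. It remains to see that the $Q_s$ in (1.4) are unique and can be chosen freely.

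For uniqueness, suppose that $\sum_s\int_M Q_sy^{2^s}$ is even for all closed $M$ and all integral $y$, but that some $Q_s$ is non-zero. Take the least such $s$. If $s=0$, let $T=S^q$ and let $y$ be its top class. If $s\ge1$, so that $q$ is even, let $T=CP(2^{s-1}q)$ and $y=x^{q/2}$, with $x$ the generator of degree two.

In a suitable integral basis, the matrix of Pontryagin numbers of products of the spaces $CP(2j)$ is triangular. Its diagonal entries are products of the odd numbers $2j+1$ [Milnor and Stasheff 1974, section 16]. So there is such a product $N$ with $\int_NQ_s$ odd. On $M=T\times N$ the class $y^{2^s}$ is the top class of $T$, and higher powers of $y$ vanish. The sum therefore equals $\int_NQ_s$, which is a contradiction.

For existence, let $R^ix$ be the component of $v\,Sq^{-1}x$ of degree $\deg x+i$. This is a characteristic class if $x$ is. Since $t^{2^s}=Sq^{2^{s-1}q}\cdots Sq^{2q}Sq^qt$, repeated use of (2.3) shows that
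$$
w=Sq^1z+Q_0+\sum_{s\ge1}R^qR^{2q}\cdots R^{2^{s-1}q}\,Q_s
\tag{7.1}
$$
satisfies (4.6), whatever $z$ and the $Q_s$ may be. This completes the proof of the main result.

Let $\pi(j)$ be the number of partitions of $j$, taken as zero unless $j$ is a non-negative integer. The number of distinct conditions (1.5) is then $2^D$, where
$$
D=\pi(p/4)+\begin{cases}\displaystyle\sum_{s\ge1}\pi\big((n-2^sq)/4\big),& q\text{ even},\\[2mm] 0,& q\text{ odd}.\end{cases}
\tag{7.2}
$$

The term $z(\alpha)$ in (1.4) can be absorbed into the sign of $W(\alpha)$. The term $Q_0$ can be removed from (1.5) by adding half a Pontryagin form to $F$. The remaining terms exist only if **$n$ is a multiple of four, $p$ is even and $p\ge n/2$.** When $n=2p=4k$ there is just one of them, the self-intersection number, so the Wu shift is essentially unique. In four dimensions $D=1$, and the scalar and spinor conditions are the only ones possible.

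We now derive (1.6). If $p$ is odd, $w_p=Sq^1w_{p-1}$ satisfies (c). Let $p$ be even. Then $Sq^1w_p=w_{p+1}$, so $w_p$ is consistent exactly when $w_{p+1}$ vanishes on all closed oriented $n$-manifolds. We use $w_p=\sum_iSq^{p-i}v_i$, in which only even $i$ with $p/2\le i\le n/2$ contribute.

If $p=4j$ and $n\le p+3$, then $w_p=v_{2j}^2$, which satisfies (c). If $p=4$ and $n=8$, then $w_4=v_4+v_2^2$. This has the form (1.4), and gives the condition
$$
\int_\Sigma F+\tfrac12\big(I(\Sigma,\Sigma)+\mathsf p_1(\Sigma)\big)\in\mathbf Z .
\tag{7.3}
$$

If $n=4k$ and $p=n-2$, then $w_p=Sq^{2k-2}v_{2k}$. An integral class $y$ of degree two has $Sq^{-1}y=y+y^2+y^4+\cdots$. By (2.3), $\int w_py$ is the integral of $v_{2k}$ times the component of $v\,Sq^{-1}y$ of degree $2k$, and so equals the integral of the square of that component. Hence, for integral cycles,
$$
w_{4k-2}(\Sigma)=\sum_{s\ge1}v_{2k-2^s}^2(\Sigma^{2^s}).
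\tag{7.4}
$$
The squares lift to integral classes, so this vanishes on torsion cycles and $w_{4k-2}$ is consistent. In eight dimensions the right side is $\mathsf p_1(\Sigma^2)$ plus the fourfold self-intersection number. This covers all the cases allowed by (1.6).

If $w_{p+1}$ is non-zero on $M$, it is non-zero on $M\times S^1$, and $w_{p+5}$ is non-zero on $M\times CP(2)$. So inconsistency for $(p,n)$ implies inconsistency for $(p,n+1)$ and for $(p+4,n+4)$. It therefore suffices to exclude $(2,5)$, $(4,9)$ and $(8,12)$.

The first two are excluded by familiar examples. The five-manifold $SU(3)/SO(3)$ has $w_3\ne0$, and its product with $CP(2)$ has $w_5\neq0$. (Chen [2025] shows that the whole family generated by $(2,5)$ can be realised by hyperbolic manifolds.)

For the third we use the classification. If $w_8$ were consistent in dimension twelve, there would be constants $a,b,c$ such that
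$$
\int_M w_8\,y\equiv\int_M\Big((a\,\mathsf p_1^2+b\,\mathsf p_2)\,y+c\,\mathsf p_1\,y^2\Big)\pmod2
\tag{7.5}
$$
for all closed oriented $M$ and all $y\in H^4(M;\mathbf Z)$. On $CP(4)\times CP(2)$, with generators $x_1$ and $x_2$, we have mod 2
$$
w_8=x_1^4,\qquad\mathsf p_1=x_1^2+x_2^2,\qquad\mathsf p_1^2=x_1^4,\qquad\mathsf p_2=x_1^2x_2^2 .
$$
The choices $y=x_1x_2$, $y=x_2^2$ and $y=x_1^2$ give in turn $c=0$, $a=1$ and $b=0$. Now take $S^4\times CP(2)\times CP(2)$, with $y$ the top class of $S^4$. The left side of (7.5) is the Euler number $9$, whereas the right side is the Pontryagin number $18$. This contradiction completes the proof of (1.6).

## 8. Conclusions and discussion

The appearance of a self-intersection number in (1.1) is an instance of a general rule. Any characteristic shift that can be realised on all closed oriented space-times is built from iterated self-intersections. That same form guarantees that it can also be realised on the non-compact ones.

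The proposal of $w_{2k}$ by Alvarez and Olive rested on the isomorphism between the torsion subgroups of $H^{2k}$ and $H^{2k+1}$ on a closed $4k$-manifold. This isomorphism does not force the Bockstein of a given class to vanish, and by (1.6) the proposal fails for every $k\ge3$. Their emphasis on dimensions divisible by four is justified by (7.2).

Minkowski signature does not enlarge the list. Suppose that (1.2) has no solution on some connected closed manifold. Removing a point leaves $H_p$ unchanged, since $p\le n-2$, so there is still no solution. The punctured manifold has a nowhere vanishing vector field, and hence a time-oriented Minkowski metric.

There is also a consequence for generalised spinors. Albanese and Milivojević [2021] showed that a non-compact orientable manifold of dimension six or seven has a spin$^h$ structure if and only if $w_4$ has an integral lift. By (1.6) and (b) it always has one. In these two dimensions this needs only the relation $w_4=w_2^2$ and doubling.

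Two matters are left open. We have listed the conditions that topology permits, and have not determined which of them the wave function of a particular brane requires. Also, for spin manifolds (6.1) characterises the consistent shifts without enumerating them. There the index theorem allows the $P_a$ to have even denominators, and an explicit list like (1.5) would need a finer knowledge of the spin bordism of Eilenberg-MacLane spaces.
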